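\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\allowdisplaybreaks

\begin{document}
\title[]{Divergence in $L^1$ of ergodic averages with multiplicative weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pointwise ergodic theorem in $L^1$ for unbounded multiplicative weights. Cuny and Weber proved that a weight satisfying Wintner's condition is good in $L^p$ for $p>1$, and good in $L^1$ under an additional entropy condition. We show that Wintner's condition alone does not suffice in $L^1$, even for multiplicative weights of size $n^{o(1)}$, and that the entropy condition is sharp. We also show that the $L^1$ theorem fails for the squares of Hecke eigenvalues.

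\textsc{MSC classes}. 37A30, 11N37, 42B25
\end{abstract}

\maketitle

\section{Introduction}
Write $\N^*=\{1,2,\ldots\}$. A \emph{weight} is a function $w:\N^*\to[0,\infty)$ that is not identically zero. A \emph{system} $(X,\nu,T)$ is an invertible measure-preserving transformation $T$ of a standard probability space $(X,\nu)$. For $f\in L^1(X,\nu)$ we consider the averages
\[
A_N^wf(x)=\frac1{W(N)}\sum_{n=1}^Nw(n)f(T^nx),\qquad W(N)=\sum_{n=1}^Nw(n),
\]
for those $N$ with $W(N)>0$. When $w=1$, they converge almost everywhere by Birkhoff's theorem.

\begin{definition}
A weight $w$ is \textbf{good in $L^p$} if $A_N^wf$ converges almost everywhere for every system and every $f\in L^p$. It is \textbf{universally bad in $L^1$} if every aperiodic system carries a nonnegative $f\in L^1$ with $\limsup_{N\to\infty}A_N^wf=\infty$ almost everywhere.
\end{definition}

Cuny and Weber \cite{CW} proved that many classical arithmetic functions, including the divisor function, are good in $L^p$ for all $p>1$. Kim \cite{Kim} continued their work with the Piltz functions and the squares of Hecke eigenvalues. Less is known for $p=1$. Buczolich \cite{Buc} showed that the number of prime factors is a good weight in $L^1$. On the other hand, the $L^1$ theorem fails along the squares by Buczolich and Mauldin \cite{BM}, and along the primes and higher powers by LaVictoire \cite{LaV}. See \cite{FMS,Mou} for recent uses of the latter work.

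\subsection{Wintner weights}
Every weight can be written uniquely as $w(n)=\sum_{d|n}b(d)$. We call $w$ a \emph{Wintner weight} if
\begin{equation}\label{wintner}
\sum_{d=1}^\infty\frac{|b(d)|}{d}<\infty\qquad\text{and}\qquad\sum_{d=1}^\infty\frac{b(d)}{d}\neq0 .
\end{equation}
Such a weight is a limit in mean of periodic functions, and the second series is its mean value. Examples are $\mu^2(n)$, $\varphi(n)/n$ and $\sigma(n)/n$. The following is the case $a=1$ of two results of Cuny and Weber on Dirichlet convolutions $a*b$.

\begin{theorem}\cite[Section 3]{CW}\label{CWtheorem}
Every Wintner weight is good in $L^p$ for all $p>1$. It is good in $L^1$ if, in addition,
\begin{equation}\label{entropy condition}
\sum_{b(d)\ne0}\frac{|b(d)|}{d}\log^+\frac{d}{|b(d)|}<\infty .
\end{equation}
\end{theorem}

Condition (\ref{entropy condition}) arises because weak $L^1$ is not a normed space, so one may suspect that it belongs only to the proof. This leaves the following question. It is not among the problems listed in \cite[Section 9]{CW}, and we know of no earlier answer to it.

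\begin{problem}\label{problem}
Is every Wintner weight good in $L^1$? If not, can condition $(\ref{entropy condition})$ be relaxed?
\end{problem}

Our main result settles Problem \ref{problem}.

\begin{theorem}\label{main}
Let $\{c_k\}_{k=1}^\infty$ be a summable sequence of positive numbers. For a sequence $\{p_k\}_{k=1}^\infty$ of distinct primes, consider the Wintner weights
\[
w(n)=\prod_{k:\,p_k|n}(1+c_kp_k),\qquad w_0(n)=\sum_{k:\,p_k|n}c_kp_k .
\]

{\rm(i)} If $\sum_kc_k\log^+(1/c_k)<\infty$, then $w$ and $w_0$ are good in $L^1$ for every choice of the primes.

{\rm(ii)} If $\sum_kc_k\log^+(1/c_k)=\infty$, then the primes can be chosen so that $w$ and $w_0$ are universally bad in $L^1$.
\end{theorem}

Part (i) follows from Theorem \ref{CWtheorem}, and part (ii) is new. The weight $w$ is multiplicative. For the additive weight $w_0$, the nonzero values of $b(d)/d$ are exactly the $c_k$. So for $b\geq0$, condition (\ref{entropy condition}) is the weakest sufficient condition that is invariant under rearrangement of the numbers $b(d)/d$.

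Counterexamples can also be taken to grow slowly.

\begin{theorem}\label{slow}
Let $\psi:\N^*\to[0,\infty)$ tend to infinity. There is a multiplicative weight $w$, universally bad in $L^1$, such that
\[
1\leq w(p^j)=w(p)\leq1+\psi(p)\log p
\]
for all primes $p$ and all $j\geq1$, and $\sum_p(w(p)-1)/p<\infty$.
\end{theorem}

This $w$ is a Wintner weight, so it is good in $L^p$ for every $p>1$. With $\psi(n)=\log n$, it satisfies $w(n)\ll_\epsilon n^\epsilon$ for every $\epsilon>0$.

\subsection{Convex combinations of ergodic averages}
Both theorems come from a fact about ordinary ergodic averages. For positive numbers $c_k$ with sum one and positive integers $d_k$, put
\begin{equation}\label{convex combination}
B_Nf(x)=\sum_kc_k\,\frac1N\sum_{n=1}^Nf(T^{d_kn}x),\qquad H(c)=\sum_kc_k\log\frac1{c_k}.
\end{equation}
Let $C(c)$ be the least constant such that $\nu\{\sup_N|B_Nf|>t\}\leq C(c)\|f\|_1/t$ for all systems, all choices of the $d_k$, all $f\in L^1$ and all $t>0$.

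\begin{theorem}\label{convex}
For every finite probability vector $c$,
\[
\tfrac14H(c)-1\leq C(c)\leq2H(c)+4 .
\]
For an infinite probability vector $c$, the averages $B_Nf$ converge almost everywhere for all systems, all $\{d_k\}$ and all $f\in L^1$ if and only if $H(c)<\infty$.
\end{theorem}

The upper bound is the Stein--Weiss lemma \cite{SW}, applied after taking the supremum over $N$ separately for each $k$. The lower bound says that the entropy is still lost when all the terms must use the same $N$.

Our construction owes two ideas to earlier work. From Buczolich and Mauldin \cite{BM} we take the use of mass on a very small set, which only long averages can detect. From Ornstein \cite{Orn}, in the form given by Tao \cite{Tao}, we take the iteration in which the mean of a function already constructed lowers the cost of the next one. What we add is a step that merges two families of averages and gains the smaller of their total weights (Lemma \ref{merge}). These gains add up to a constant multiple of the entropy.

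\subsection{Squares of Hecke eigenvalues}
A similar iteration treats weights that put little mass on the multiples of many primes.

\begin{theorem}\label{units}
Let $w$ be a weight, $c>0$, and $\cP$ a set of primes with $\sum_{p\in\cP}1/p=\infty$. Suppose that
\begin{equation}\label{unit condition}
\liminf_{N\to\infty}\frac1{W(N)}\sum_{\substack{n\leq N\\ n\equiv a\ (\mathrm{mod}\ Q)}}w(n)\geq\frac{c}{\varphi(Q)}
\end{equation}
whenever $Q$ is a product of distinct primes in $\cP$ and $(a,Q)=1$. Then $w$ is universally bad in $L^1$.
\end{theorem}

This is a weighted form of the case of LaVictoire's criterion \cite[Theorem 3.1]{LaV} that he uses for the primes. Since his criterion is stated for sequences, we include a short proof. The weighted form gives the following.

\begin{corollary}\label{hecke}
Let $\lambda(n)$ be the normalized Hecke eigenvalues of a holomorphic cuspidal eigenform for $\mathrm{SL}_2(\Z)$. Then the weight $\lambda(n)^2$ is universally bad in $L^1$.
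\end{corollary}

Thus the ergodic theorem of \cite{Kim} for this weight has no $L^1$ version. We do not decide whether the divisor function is good in $L^1$, which is \cite[Problem 9.1]{CW}. That function satisfies neither (\ref{wintner}) nor (\ref{unit condition}).

Section \ref{preliminaries} collects quoted results and a transference lemma. In Section \ref{mixtures} we prove the entropy lower bound for mixtures of martingales. In Section \ref{proofs} we realize these mixtures by prime iterates of a rotation and deduce Theorems \ref{main}, \ref{slow} and \ref{convex}. Theorem \ref{units} and Corollary \ref{hecke} are proved in Section \ref{hecke section}.

\section{Preliminaries}\label{preliminaries}
We write $\T=\mathbb{R}/\Z$ and $e(t)=e^{2\pi it}$. Tori carry their Haar probability measure, denoted by $|\cdot|$. We shall use three known results.

\begin{lemma}\cite[Lemma 2.3]{SW}\label{SW}
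Let $g_k\geq0$ satisfy $\nu\{g_k>t\}\leq1/t$ for all $t>0$, and let $c$ be a finite or infinite probability vector. Then $\nu\{\sum_kc_kg_k>t\}\leq2(H(c)+2)/t$ for all $t>0$.
\end{lemma}

The next lemma combines Vinogradov's theorem that $p\theta$ is equidistributed modulo one for irrational $\theta$ (see \cite[Chapter 21]{IK}) with Weyl's criterion and the prime number theorem.

\begin{lemma}\label{vinogradov}
Let $1,\alpha_1,\ldots,\alpha_J$ be linearly independent over $\mathbb{Q}$, and let $V\subseteq\T^J$ be open and nonempty. For large $P$, there are $\gg_VP/\log P$ primes $p\in(P,2P]$ with $p\alpha\in V$.
\end{lemma}

\begin{lemma}\cite{HS}\label{HS}
Let $q,H\geq1$ be integers, $\theta=\varphi(q)/q$, and $r(x)=\#\{1\leq j\leq H:(j-x,q)=1\}$. Then
\[
\frac1q\sum_{x=1}^q\big(r(x)-H\theta\big)^2\leq H\theta .
\]
\end{lemma}

The following standard argument moves counterexamples into an arbitrary aperiodic system.

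\begin{lemma}\label{transfer}
Let $K_N:\N^*\to[0,\infty)$ be summable for each $N$, and write $K_Nf=\sum_nK_N(n)f\circ T^n$. Suppose that for every $\epsilon>0$ there are a system $(Y,\eta,T_0)$ and a function $g\geq0$ on $Y$ with
\[
\int g\,d\eta<\epsilon,\qquad\eta\{\sup_NK_Ng>1\}>1-\epsilon .
\]
Then every aperiodic system $(X,\nu,T)$ carries a nonnegative $f\in L^1$ with $\limsup_{N}K_Nf=\infty$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $\epsilon$ and the corresponding $g$. By monotone convergence there is an $\ell$ such that
\[
B=\Big\{y:\max_{N\leq\ell}\sum_{n\leq\ell}K_N(n)g(T_0^ny)\leq1\Big\}
\]
has measure less than $\epsilon$. Take an integer $h>\ell/\epsilon$. By averaging, some $y\in Y$ satisfies $\sum_{j=0}^{h-1}(g+1_B)(T_0^jy)<2\epsilon h$.

Rokhlin's lemma gives disjoint sets $F,TF,\ldots,T^{h-1}F$ in $X$ of total measure greater than $1-\epsilon$. Let $f_\epsilon$ equal $g(T_0^jy)$ on $T^jF$ and zero elsewhere. Then $\|f_\epsilon\|_1<2\epsilon$. Moreover, $\sup_NK_Nf_\epsilon>1$ on $T^jF$ whenever $j<h-\ell$ and $T_0^jy\notin B$, hence outside a set of measure at most $4\epsilon$.

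The function $f=\sum_{r\geq1}2^rf_{4^{-r}}$ is integrable, and $\sup_NK_Nf=\infty$ almost everywhere by the Borel--Cantelli lemma. Each $K_Nf$ is finite almost everywhere, so the upper limit is infinite too.
\end{proof}

\section{Mixtures of martingales}\label{mixtures}
Let $I$ be a nonempty finite set with positive numbers $c_k$, $k\in I$, and put $\sigma(I)=\sum_{k\in I}c_k$. We do not assume that $\sigma(I)=1$.

If $D$ is a set of coordinates of a torus, let $E_D$ be the operator that integrates over the coordinates in $D$ and leaves the others fixed. A \emph{schedule} for $I$ consists of a torus $\T^J$, a number of times $S\geq1$, and for each $k\in I$ a chain
\[
D_k(1)\subseteq D_k(2)\subseteq\cdots\subseteq D_k(S)\subseteq\{1,\ldots,J\}.
\]
For a bounded Borel function $f\geq0$ on $\T^J$, each sequence $\{E_{D_k(s)}f\}_s$ is a reverse martingale. The maximal function of the schedule is
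\[
\cM f=\max_{1\leq s\leq S}\sum_{k\in I}c_kE_{D_k(s)}f .
\]

\begin{definition}
A number $R>0$ is \textbf{attainable} for $I$ if for every $\epsilon>0$ there are a schedule for $I$ and a bounded Borel function $f\geq0$ with
\[
\int f\leq1/R,\qquad|\{\cM f\geq1\}|\geq1-\epsilon .
\]
The supremum of the attainable numbers is denoted by $\cR(I)$.
\end{definition}

Constant functions show that $\cR(I)\geq\sigma(I)$. Every positive number below $\cR(I)$ is attainable, and $\cR(I)$ is nondecreasing in each $c_k$. The next lemma is the main step of the paper.

\begin{lemma}\label{merge}
If $I$ is the disjoint union of nonempty sets $I_1$ and $I_2$, then
\[
\cR(I)\geq\cR(I_1)+\cR(I_2)+\min\{\sigma(I_1),\sigma(I_2)\}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ denote the minimum, let $R_i$ be attainable for $I_i$, and let $0<\delta<1/2$. For $i=1,2$, choose a schedule $\{D_k(s)\}_{k\in I_i}$ on a torus $Z_i$, with maximal function $\cM_i$, and a function $f_i\geq0$ such that
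\[
\int f_i=1/R_i,\qquad|G_i|\geq1-\delta,\quad\text{where }G_i=\{\cM_if_i\geq1\}.
\]
The equality is arranged by adding a constant. By repeating the last time, we may assume that both schedules have $S$ times.

Choose $\rho>0$ with $\rho R_1,\rho R_2\leq\delta$. On $X_i=Z_i\times\T$, define
\[
U_i=Z_i\times[0,\rho R_i),\qquad\Gamma_i=G_i\times[0,\rho R_i),\qquad g_i=f_i1_{U_i}.
\]
Then $\int g_i=\rho$. On $X=X_1\times X_2$, define
\[
h(x_1,x_2)=\rho^{-1}g_1(x_1)g_2(x_2),\qquad\Gamma=(\Gamma_1\times U_2^c)\cup(U_1^c\times\Gamma_2).
\]
Integrating $h$ over $X_2$ gives $g_1$, integrating it over $X_1$ gives $g_2$, and $\int h=\rho$. The two parts of $\Gamma$ are disjoint, so
\begin{equation}\label{size of Gamma}
\gamma:=|\Gamma|\geq(1-\delta)^2\rho(R_1+R_2).
\end{equation}
Put $m=(\gamma/\rho+(1-\delta)\tau)^{-1}$ and $\beta=\gamma m/\rho$. These numbers satisfy
\begin{equation}\label{balance}
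\beta\rho=\gamma m,\qquad\beta+(1-\delta)\tau m=1 .
\end{equation}

We claim that for every $n\geq0$ there are a schedule for $I$ and a bounded Borel function $F\geq0$ with
\begin{equation}\label{induction}
\int F=m,\qquad|\{\cM F<1\}|\leq(1-\gamma)^n .
\end{equation}
For $n=0$ take $F=m$. Suppose that (\ref{induction}) holds for a schedule on a torus $Y$. We define a schedule on $Y\times X$ as follows. It begins with the times of the old schedule, at which no coordinate of $X$ is integrated. These are followed by $S$ new times. At the $s$-th new time, an index $k\in I_1$ integrates over all of $Y$, all of $X_2$, and the coordinates $D_k(s)$ of $Z_1$. An index $k\in I_2$ integrates over all of $Y$, all of $X_1$, and the coordinates $D_k(s)$ of $Z_2$. These sets increase with time, as required. Let $\cM'$ be the new maximal function, and put
\[
F'(y,x)=F(y)1_{\Gamma^c}(x)+\beta h(x).
\]
By (\ref{balance}), $\int F'=(1-\gamma)m+\beta\rho=m$.

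If $x\notin\Gamma$, the old times give $\cM'F'(y,x)\geq\cM F(y)$.

Now let $x=(x_1,x_2)\in\Gamma_1\times U_2^c$. There is an $s$ with $\sum_{k\in I_1}c_kE_{D_k(s)}g_1(x_1)\geq1$. At the $s$-th new time, the indices in $I_1$ therefore contribute at least $\beta$ through the term $\beta h$. An index $k\in I_2$ never integrates the last coordinate of $X_2$, so the second variable stays in $U_2^c$ during its integration. There $1_{\Gamma^c}$ is the indicator of $\Gamma_1^c$ in the first variable. Hence the term $F1_{\Gamma^c}$ contributes
\[
c_k\,m\,(1-|\Gamma_1|)\geq c_k(1-\delta)m .
\]
Summing over $k$ and using (\ref{balance}), we find
\[
\cM'F'(y,x)\geq\beta+\sigma(I_2)(1-\delta)m\geq1 .
\]
The case $x\in U_1^c\times\Gamma_2$ is symmetric.

Thus $\{\cM'F'<1\}\subseteq\{\cM F<1\}\times\Gamma^c$, which proves (\ref{induction}) for $n+1$. Since $\gamma>0$, the number $1/m$ is attainable for $I$. By (\ref{size of Gamma}),
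\[
\cR(I)\geq1/m\geq(1-\delta)^2(R_1+R_2)+(1-\delta)\tau .
\]
Let $\delta\to0$ and $R_i\to\cR(I_i)$.
\end{proof}

\begin{proposition}\label{entropy bound}
If $c_k\leq1$ for all $k\in I$, then
\[
\cR(I)\geq\frac14\sum_{k\in I}c_k\log\frac1{c_k}-1 .
\]
\end{proposition}

\begin{proof}
Replace $c_k$ by the integer power of two $c_k'\in(c_k/2,c_k]$, and compute $\cR$ and $\sigma$ with these smaller numbers. Start from the partition of $I$ into singletons, and merge two classes of equal total weight for as long as this is possible. Every class $G$ that occurs satisfies
\[
\cR(G)\geq\frac12\sum_{k\in G}c_k'\log_2\frac{\sigma(G)}{c_k'}.
\]
Indeed, the right side is zero for a singleton. When two classes of weight $t$ are merged, it exceeds the sum of its two previous values by $t$, which is the gain in Lemma \ref{merge}.

The weights of the final classes are distinct powers of two, so
\[
\sum_G\sigma(G)\log_2\frac1{\sigma(G)}\leq\sum_{j\geq1}j2^{-j}=2 .
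\]
Lemma \ref{merge} also gives $\cR(I)\geq\sum_G\cR(G)$. Therefore
\[
\cR(I)\geq\frac12\sum_{k\in I}c_k'\log_2\frac1{c_k'}-1\geq\frac14\sum_{k\in I}c_k\log\frac1{c_k}-1 .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{slow} and \ref{convex}}\label{proofs}
We first realize a schedule by prime iterates of one rotation.

\begin{proposition}\label{realization}
Let $0<R<\cR(I)$ and $\epsilon>0$. There are a torus $\T^J$, a point $\alpha\in\T^J$, a continuous $g\geq0$ with $\int g<1/R$, a set $G\subseteq\T^J$ with $|G|>1-\epsilon$, positive integers $M_1,\ldots,M_S$ and a number $\kappa>0$ with the following property.

For every large integer $P$ there are disjoint sets $\cP_k$, $k\in I$, each consisting of $\lfloor\kappa P/\log P\rfloor$ primes in $(P,2P]$, such that for every $x\in G$ some $s\leq S$ satisfies
\begin{equation}\label{realized}
\sum_{k\in I}c_k\min_{p\in\cP_k}\ \min_{M_s\leq M\leq2M_s}\frac1M\sum_{n=1}^Mg(x+np\alpha)>1 .
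\end{equation}
\end{proposition}

\begin{proof}
Take an attainable number larger than $R$, and multiply a corresponding function by $1+3\eta$ with $\eta>0$ small. This gives a schedule on some $\T^J$ and a function $f$ with $\int f<1/R$ and $\cM f\geq1+3\eta$ outside a set of measure $\epsilon/2$. Since
\[
\|\cM f-\cM g\|_1\leq S\sigma(I)\|f-g\|_1,
\]
there is a continuous $g\geq0$ with $\int g<1/R$ such that $G=\{\cM g>1+2\eta\}$ has measure greater than $1-\epsilon$.

Let $t_k(j)$ be the first $s$ with $j\in D_k(s)$, and put $t_k(j)=S+1$ if there is none. Fix real numbers $\omega_1,\ldots,\omega_J$ linearly independent over $\mathbb{Q}$. For a large integer $L$, define
\[
M_s=L^{2s},\qquad v_k=\big(\omega_jL^{1-2t_k(j)}\big)_{j=1}^J .
\]
We claim that, as $L\to\infty$,
\begin{equation}\label{limit}
\frac1M\sum_{n=1}^Mg(x+nv_k)\longrightarrow E_{D_k(s)}g(x)
\end{equation}
uniformly in $x$ and in $M_s\leq M\leq2M_s$. By uniform approximation, it is enough to check this for a character $e(a\cdot x)$ in place of $g$.

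If $a_j=0$ for all $j\in D_k(s)$, then $|a\cdot v_k|\ll L^{-2s-1}$. So $\frac1M\sum_{n\leq M}e(na\cdot v_k)$ tends to $1$, as it should. Otherwise $r=\min\{t_k(j):a_j\neq0\}$ is at most $s$, and
\[
a\cdot v_k=L^{1-2r}\Big(\sum_{t_k(j)=r}a_j\omega_j+o(1)\Big).
\]
The inner sum is nonzero. Hence the distance from $a\cdot v_k$ to $\Z$ is $\gg L^{1-2s}$, and the average is $O(1/L)$. This proves (\ref{limit}).

Fix $L$ so large that the two sides of (\ref{limit}) always differ by less than $\eta/\sigma(I)$. Only finitely many $M$ are now involved, and $g$ is uniformly continuous. So each $v_k$ has an open neighborhood $V_k$ such that the difference stays below $2\eta/\sigma(I)$ when $v_k$ is replaced by any point of $V_k$.

Take $\alpha$ as in Lemma \ref{vinogradov}. If $\kappa$ is small and $P$ is large, then for each $k$ at least $(\#I)\kappa P/\log P$ primes $p\in(P,2P]$ have $p\alpha\in V_k$. We choose disjoint sets $\cP_k$ among them, one after another. For $x\in G$, a time $s$ attaining $\cM g(x)$ satisfies (\ref{realized}).
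\end{proof}

We record what (\ref{realized}) says about weights. Let $\cQ_k$ be a nonempty subset of $\cP_k$ for each $k$, and suppose that a weight $w$ satisfies
\begin{equation}\label{domination}
w(n)\geq\sum_{k\in I}\frac{c_k}{\#\cQ_k}\sum_{\substack{p\in\cQ_k\\ p|n}}p\quad\text{for all }n,\qquad W(N)\leq KN\quad\text{for all }N.
\end{equation}
Let $x\in G$, take $s$ from (\ref{realized}), and put $N=2PM_s$. For $p\in(P,2P]$, the integer $M=\lfloor N/p\rfloor$ lies in $[M_s,2M_s]$ and satisfies $pM\geq N/2$. Hence
\[
\frac1N\sum_{\substack{n\leq N\\ p|n}}p\,g(x+n\alpha)\geq\frac1{2M}\sum_{n=1}^Mg(x+np\alpha).
\]
For the rotation by $\alpha$, it follows that
\begin{equation}\label{weighted lower bound}
\sup_NA_N^wg(x)>\frac1{2K}\qquad(x\in G).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For $w$, the function $b$ is supported on products of distinct $p_k$, where $b(d)/d=\prod_{p_k|d}c_k$. Put $K=\prod_k(1+c_k)$. Then $\sum_db(d)/d=K$, so $w$ is a Wintner weight with $W(N)\leq KN$. Also
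\[
\sum_{b(d)\neq0}\frac{b(d)}d\log^+\frac d{b(d)}\leq K\sum_kc_k\log^+\frac1{c_k}.
\]
The weight $w_0$ is obtained by restricting $b$ to the primes, so it is a Wintner weight satisfying the same two inequalities. Part (i) now follows from Theorem \ref{CWtheorem}.

For (ii), split the indices into consecutive finite blocks $I_0,I_1,\ldots$ such that $I_0$ contains every $k$ with $c_k>1$, and
\[
\frac14\sum_{k\in I_r}c_k\log\frac1{c_k}-1>r\qquad(r\geq1).
\]
Assign arbitrary distinct primes to $I_0$. For $r\geq1$ we have $\cR(I_r)>r$ by Proposition \ref{entropy bound}. Apply Proposition \ref{realization} to $I_r$ with $R=r$ and $\epsilon=1/r$, taking $P$ larger than all primes chosen so far. Then choose $p_k\in\cP_k$ for $k\in I_r$.

Both $w_0$ and $w$ satisfy (\ref{domination}) for every $I_r$, with $\cQ_k=\{p_k\}$. By (\ref{weighted lower bound}), for each $r$ there are a rotation and a function $2Kg$, of integral less than $2K/r$, whose maximal function exceeds $1$ on a set of measure greater than $1-1/r$. Lemma \ref{transfer} completes the proof.
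\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
For $r\geq1$, let $I_r$ consist of $n_r$ indices with $c_k=2^{-r}/n_r$. By Proposition \ref{entropy bound}, we can choose $n_r$ so large that $\cR(I_r)>r$. Apply Proposition \ref{realization} with $R=r$ and $\epsilon=1/r$, and call the resulting constant $\kappa_r$. Take $P=P_r$ large, with $P_r>2P_{r-1}$ when $r\geq2$, and define
\[
w(p)=1+\frac{c_kp}{\#\cP_k}\qquad(p\in\cP_k,\ k\in I_r).
\]
For large $P_r$ we have $w(p)-1\leq4\kappa_r^{-1}\log p$. Since $\kappa_r$ does not depend on $P_r$, we may also require that $\psi\geq4\kappa_r^{-1}$ on $(P_r,2P_r]$. Put $w(p)=1$ for all remaining primes, and $w(n)=\prod_{p|n}w(p)$.

The stated bounds on $w(p)$ hold, and $\sum_p(w(p)-1)/p=\sum_r2^{-r}=1$. Thus $W(N)\leq3N$. Since $w(n)\geq\sum_{p|n}(w(p)-1)$, condition (\ref{domination}) holds for every $I_r$, with $\cQ_k=\cP_k$ and $K=3$. We conclude from (\ref{weighted lower bound}) and Lemma \ref{transfer} as before.
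\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Apply the maximal ergodic theorem to each $T^{d_k}$, and then Lemma \ref{SW}. This gives $C(c)\leq2H(c)+4$ for finite and infinite $c$. For bounded $f$, the averages $B_Nf$ converge almost everywhere by Birkhoff's theorem and dominated convergence in $k$. If $H(c)<\infty$, the maximal inequality extends this convergence to $L^1$.

Let $c$ be finite, with index set $I$. In Proposition \ref{realization}, take $d_k\in\cP_k$. Then (\ref{realized}) with $M=M_s$ gives $\sup_NB_Ng>1$ on $G$. Hence $C(c)\geq(1-\epsilon)R$. Letting $\epsilon\to0$ and $R\to\cR(I)$, we obtain the lower bound from Proposition \ref{entropy bound}.

Finally, suppose that $H(c)=\infty$, and take for $d_k$ the primes in the proof of Theorem \ref{main}(ii). Inequality (\ref{realized}), applied to each block $I_r$, verifies the hypothesis of Lemma \ref{transfer} for the operators $B_N$. So $B_Nf$ is almost everywhere unbounded for some $f\in L^1$ in every aperiodic system.
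\end{proof}

\section{Proofs of Theorem \ref{units} and Corollary \ref{hecke}}\label{hecke section}
In this section we work with periodic functions on $\Z$, and write $\mathbb{E}f$ for the mean of $f$ over a period. For a $q$-periodic function $f$, put
\[
U_qf(x)=\frac1{\varphi(q)}\sum_{\substack{1\leq a\leq q\\(a,q)=1}}f(x+a).
\]

Let $\cP$ be a set of primes, $\Psi:\N^*\to\N^*$ any function, and $f\geq0$ periodic. A \emph{certificate} for $f$ at $x$, relative to $(\cP,\Psi)$, is a pair $(Q,u)$. Here $Q$ is a possibly empty product of distinct primes in $\cP$, and $u\geq0$ is a $Q$-periodic function such that
\[
U_Qu(0)\geq1,\qquad f(x+n)\geq u(n)\quad(1\leq n\leq\Psi(Q)).
\]
We call $\Psi(Q)$ the \emph{length} of the certificate. The integers at which $f$ has no certificate form a periodic set. Denote its density by $\Delta(f)$.

We say that $R\geq1$ is \emph{admissible} if the following holds. For every $\cP$ with $\sum_{p\in\cP}1/p=\infty$, every $\Psi$ and every $\epsilon>0$, there is a periodic $f\geq0$ with $\mathbb{E}f\leq1/R$ and $\Delta(f)\leq\epsilon$. The function $f=1$ shows that $1$ is admissible.

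\begin{lemma}\label{increment}
If $R$ is admissible, then so is $R+1/2$.
\end{lemma}

\begin{proof}
Fix $\cP$ and $\Psi$, and put $m=1/(R+1/2)$. Since $(1-m)/R<m$, we can fix $0<\gamma<1/10$ such that
\begin{equation}\label{choice of gamma}
\frac\beta R<\frac m{1+\gamma},\qquad\text{where }\beta=1-(1-3\gamma)m>0 .
\end{equation}
Suppose that $f\geq0$ is periodic, with $\mathbb{E}f=m$ and $\Delta(f)>0$. We shall construct a periodic $f'\geq0$ with
\begin{equation}\label{goal}
\mathbb{E}f'\leq m,\qquad\Delta(f')\leq(1-\gamma/2)\Delta(f).
\end{equation}
Adding a nonnegative constant does not increase $\Delta$. So the lemma follows by iterating (\ref{goal}), starting from $f=m$.

By periodicity, there is an $\ell$ such that $f$ has a certificate of length at most $\ell$ wherever it has one at all. Let $p\in\cP$ be large. All terms $o(1)$ below refer to $p\to\infty$. Let $f_1$ be the $p$-periodic function that agrees with $f$ on $[1,p]$. Then
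\[
\mathbb{E}f_1=m+o(1),\qquad U_pf_1=m+o(1)\quad\text{uniformly}.
\]
The function $f_1$ has certificates of length at most $\ell$ outside a $p$-periodic set $B$ of density at most $\Delta(f)+o(1)$.

Choose a product $q$ of distinct primes in $\cP$, all larger than $p$, with $\theta=\varphi(q)/q\leq1/p$. Put $H=\lfloor\gamma/\theta\rfloor$. Then $H\leq q$, $H\to\infty$ and $H\theta=\gamma-o(1)$. Let $h$ be $\varphi(q)$ times the indicator of $\{1,\ldots,H\}+q\Z$. We have $\mathbb{E}h=H\theta\leq\gamma$, and $U_qh$ is the function $r$ of Lemma \ref{HS}. Let $\gamma'$ be the density of the $q$-periodic set $\Gamma=\{r\geq1\}$. Lemma \ref{HS} and the Cauchy--Schwarz inequality give
\begin{equation}\label{density of Gamma}
\frac\gamma{1+\gamma}-o(1)\leq\gamma'\leq\gamma .
\end{equation}

We need two further properties of $\Gamma$. First, it is a union of intervals of length $H$. So the $x\notin\Gamma$ for which $[x+1,x+\ell]$ meets $\Gamma$ have density at most $\ell/H=o(1)$. Second, $U_q$ multiplies an additive character of order $d>1$, $d|q$, by $\mu(d)/\varphi(d)$, which is at most $1/p$ in absolute value. So $\mathbb{E}|U_q1_\Gamma-\gamma'|^2\leq p^{-2}$, and $U_q1_\Gamma\leq2\gamma$ outside a set of density $o(1)$.

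Now let $\cP'$ consist of the primes in $\cP$ that do not divide $pq$, and put $\Psi'(Q)=\Psi(pqQ)$. As $R$ is admissible, there is a periodic $g\geq0$ with $\mathbb{E}g\leq1/R$ that has certificates relative to $(\cP',\Psi')$ outside a set of density at most $1/p$. Replacing $g$ by a suitable translate, we may assume that $\mathbb{E}(hg)\leq\mathbb{E}h\,\mathbb{E}g\leq\gamma/R$. Define
\[
f'=f_11_{\Gamma^c}+\beta hg .
\]
Since $(p,q)=1$, relations (\ref{choice of gamma}) and (\ref{density of Gamma}) give
\[
\mathbb{E}f'\leq(1-\gamma')m+\beta\gamma/R+o(1)\leq m
\]
for large $p$.

Let $x\in\Gamma$ satisfy $U_q1_\Gamma(x)\leq2\gamma$, and suppose that $g$ has a certificate $(Q,u)$ at $x$. The function
\[
u'(n)=f_1(x+n)1_{\Gamma^c}(x+n)+\beta h(x+n)u(n)
\]
is $pqQ$-periodic, and $f'(x+n)\geq u'(n)$ for $1\leq n\leq\Psi(pqQ)$. By the Chinese remainder theorem,
\begin{align*}
U_{pqQ}u'(0)&=U_pf_1(x)\,U_q1_{\Gamma^c}(x)+\beta\,r(x)\,U_Qu(0)\\
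&\geq(m-o(1))(1-2\gamma)+\beta\geq1 .
\end{align*}
So $f'$ has a certificate at $x$.

If instead $x\notin\Gamma\cup B$ and $[x+1,x+\ell]$ misses $\Gamma$, then a certificate for $f_1$ of length at most $\ell$ is also one for $f'$. The sets $B$ and $\Gamma$ have coprime periods. Therefore
\[
\Delta(f')\leq(1-\gamma')\Delta(f)+o(1).
\]
Together with (\ref{density of Gamma}), this proves (\ref{goal}) for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{units}]
For each product $Q$ of distinct primes in $\cP$, use (\ref{unit condition}) to choose $N=\Psi(Q)$ with $W(N)>0$ and
\[
\sum_{\substack{n\leq N\\ n\equiv a\ (\mathrm{mod}\ Q)}}w(n)\geq\frac{c\,W(N)}{2\varphi(Q)}\qquad\text{whenever }(a,Q)=1 .
\]
Define $\Psi$ arbitrarily elsewhere. A certificate $(Q,u)$ for $f$ at $x$ then gives $A_{\Psi(Q)}^wf(x)\geq c/2$ for the shift $x\mapsto x+1$.

By Lemma \ref{increment}, there are periodic functions $f\geq0$ for which $\mathbb{E}f$ and $\Delta(f)$ are both arbitrarily small. Regard $3f/c$ as a function on a finite cyclic group, and apply Lemma \ref{transfer}.
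\end{proof}

\begin{proof}[Proof of Corollary \ref{hecke}]
Let $F$ be the eigenform and $\chi$ a Dirichlet character modulo $Q$. For $\mathrm{Re}\,s>1$,
\[
\sum_{n=1}^\infty\frac{\lambda(n)^2\chi(n)}{n^s}=\frac{L(s,\chi)L(s,\mathrm{sym}^2F\otimes\chi)}{L(2s,\chi^2)},
\]
where all Euler products are taken over $p\nmid Q$. Since $F$ has level one, the function $L(s,\mathrm{sym}^2F\otimes\chi)$ is entire \cite{GJ}. So the series continues to $\mathrm{Re}\,s\geq1$, and its only singularity there is a simple pole at $s=1$ for principal $\chi$. The residue is $C_F\prod_{p|Q}L_p^{-1}$, where $C_F>0$ is the Rankin--Selberg constant and
\[
L_p=\sum_{j\geq0}\frac{\lambda(p^j)^2}{p^j}=1+\frac{\lambda(p)^2}p+O\Big(\frac1{p^2}\Big)
\]
by Deligne's bound $|\lambda(p^j)|\leq j+1$. Orthogonality of characters and the Wiener--Ikehara theorem show that, for $w=\lambda^2$ and $(a,Q)=1$, the left side of (\ref{unit condition}) equals $\varphi(Q)^{-1}\prod_{p|Q}L_p^{-1}$.

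By the Sato--Tate theorem \cite{BGHT}, the primes with $\lambda(p)^2\leq2^{-j}$ have positive density for each $j\geq1$. So we can choose disjoint finite sets $\cP_j$ of such primes with $1\leq\sum_{p\in\cP_j}1/p\leq2$. Their union $\cP$ satisfies
\[
\sum_{p\in\cP}\frac1p=\infty,\qquad\sum_{p\in\cP}\frac{\lambda(p)^2}p\leq2 .
\]
Thus (\ref{unit condition}) holds with $c=\prod_{p\in\cP}L_p^{-1}>0$, and Theorem \ref{units} applies.
\end{proof}

\end{document}
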